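# An Exact Social Field and a Sharp Criterion for Social Equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Helbing's model of individuals in a social field, the field comes from a Taylor approximation, exists only under integrability conditions, and is expected to lead the population to a stationary state. We show that imitative processes have an exact social field for every interaction range and dimension. Its stationary state is unique and stable for all utilities, distances and positive spontaneous rates if and only if every strongly connected block of the imitation matrix has rank one. For every other matrix there are parameters for which almost no solution converges. The same criterion decides linear stability for the Boltzmann-Fokker-Planck equations in two or more dimensions. When all groups weight their sources alike, we prove global convergence and find the exact threshold for a compromise. Mutual avoidance is shown to produce complete segregation.

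**Key words:** Social field, imitative and avoidance processes, stability, H-theorem, compromise, polarization

## 1 Introduction

The long-time effect of imitation is understood in several special settings:

- *Imitation dynamics on community networks* converge for potential games on undirected connected networks, provided that all communities share one reward function (Como, Fagnani and Zino, 2021).
- *Voter models with preferences* allow two groups to disagree about two opinions. They show a transition between consensus and a stable polarized state (Masuda, Gibert and Redner, 2010). Homophily shifts this transition but has been found to leave the qualitative picture unchanged (Zimmaro, Contucci and Kertész, 2023).
- *Entropy methods* give convergence for a single population with self-reinforcing transitions (Escobedo and Mischler, 2001, for photons), and Lyapunov functions for nonlinear Markov chains of Gibbs type (Budhiraja et al., 2015).
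- *Selection with complete mixing* (Levene, 1953; see Bürger, 2014) and the *Blahut-Arimoto iteration* (Blahut, 1972; Arimoto, 1972; Wang, 2026, in continuous time) increase a concave function under one particular update rule.

The model of Helbing (1994) admits any number of behaviors, and groups with their own utilities, distances and sympathies. Helbing expanded its Boltzmann-like equations to second order and called the potential of the resulting drift the *social field*. This left three matters open. The field requires a short interaction range and integrability conditions. The approach to a stationary solution was expected but not proved. Compromise and polarization were seen only in simulations. The works above do not cover this model, and we know of no later work that settles these matters for it.

Section 2 constructs an exact social field. Section 3 contains the main result, a necessary and sufficient condition on the imitation matrix for a reliable equilibrium. For two groups that interact at equal rates, the condition says that the product of their mutual sympathies is 0 or 1. Helbing's simulations of imitation treat exactly these two cases, and every case between them admits non-convergence. Section 4 proves global convergence when the groups weight their sources alike. Section 5 derives the compromise threshold and a polarization theorem.

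## 2 The Boltzmann-like model and its exact social field

### 2.1 The transition rates

Let $\Omega$ be a finite set of behaviors, and let $P_a(x,t)$ be the distribution of behaviors in subpopulation $a=1,\dots,A$. Helbing's equations are

$$\dot P_a(x)=\sum_{y}\big[w^a(x|y)P_a(y)-w^a(y|x)P_a(x)\big],\tag{1}$$

$$w^a(y|x)=\Big[\nu_a+\sum_b\alpha_{ab}P_b(y)+\sum_b\beta_{ab}P_b(x)\Big]\frac{e^{U_a(y)-U_a(x)}}{D_a(x,y)}.\tag{2}$$

The parameters are as follows:

- $\nu_a\ge0$ is the rate of spontaneous changes.
- $\alpha_{ab}\ge0$ and $\beta_{ab}\ge 0$ are the rates at which $a$ imitates and avoids $b$. In Helbing's notation they are $\nu_{ab}f^1_{ab}$ and $\nu_{ab}f^2_{ab}$.
- $U_a$ is the utility, and $D_a(x,y)=D_a(y,x)>0$ is the distance between two behaviors.

We take the parameters constant in time and use the same utility for spontaneous and interactive changes. Until section 5.2 we consider imitation, that is, $\beta=0$ and $\alpha_{aa}>0$.

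### 2.2 The exact social field

Let $\nu_a>0$, and put

$$E_a=e^{2U_a},\qquad k_a(x,y)=\frac{e^{-U_a(x)-U_a(y)}}{D_a(x,y)},\qquad M_a=\nu_a+\sum_b\alpha_{ab}P_b .$$

We define the *exact social field* $V_a$ and an auxiliary function $\Phi_a$ by

$$V_a=-2U_a-\ln M_a,\qquad \Phi_a=\ln P_a+V_a .\tag{3}$$

Then $w^a(y|x)=k_a(x,y)e^{-V_a(y)}$, and (1) becomes

$$\dot P_a(x)=\sum_y k_a(x,y)\,e^{-V_a(x)-V_a(y)}\big[e^{\Phi_a(y)}-e^{\Phi_a(x)}\big].\tag{4}$$

No approximation has been made. Evaluating (4) at a maximum of $\Phi_a$ shows that $P$ is stationary exactly when every $\Phi_a$ is constant, that is,

$$P_a=E_aM_a/Z_a,\qquad Z_a=\sum_xE_a(x)M_a(x).\tag{5}$$

In particular, the stationary solutions do not depend on the distances.

### 2.3 Relation to the social force

Let the behaviors fill a domain in $\mathbb R^n$, and let $1/D_a$ be an isotropic kernel of short range with second moment $\varsigma_a^2$ per coordinate. To leading order, Helbing's drift and diffusion coefficients are

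$$K_a=\varsigma_a^2(M_a\nabla U_a+\nabla M_a)+\tfrac12M_a\nabla\varsigma_a^2,\qquad Q_a=\varsigma_a^2M_a .$$

The Boltzmann-Fokker-Planck equations $\partial_tP_a=-\nabla\cdot(K_aP_a)+\frac12\Delta(Q_aP_a)$ therefore read

$$\partial_tP_a=\tfrac12\nabla\cdot\big(\varsigma_a^2M_aP_a\nabla\Phi_a\big).\tag{6}$$

We consider (6) on a smooth bounded connected domain, with no flux through the boundary and with smooth $U_a$ and $\varsigma_a>0$.

For constant $\varsigma_a$, the social force $K_a$ has a potential only if $\nabla M_a$ and $\nabla U_a$ are everywhere parallel. This is exceptional for $n\ge2$. The field (3) always exists, and it governs both (1) and (6).

## 3 The criterion for social equilibrium

Draw an arrow from $a$ to $b$ if $\alpha_{ab}>0$, and call the strongly connected components of this graph *classes*. The criterion is:

> **(R)** For every class $\mathcal C$, the block $(\alpha_{ab})_{a,b\in\mathcal C}$ has rank one.

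**Theorem 1.** *Let $\alpha$ be a nonnegative matrix with positive diagonal.*

*(i) Suppose that (R) holds and all $\nu_a>0$. For every finite $\Omega$ and all utilities and distances, (1) has exactly one stationary solution, and it is asymptotically stable. Equation (6) has at most one smooth positive stationary solution, and all eigenvalues of its mass-preserving linearization have negative real part.*

*(ii) Suppose that (R) fails. Fix any $\bar\nu_a>0$, and let $\nu_a=\varepsilon\bar\nu_a$ with $\varepsilon>0$ sufficiently small. There are a finite $\Omega$, utilities and distances for which (1) has exactly one stationary solution, and this solution is linearly unstable. For Lebesgue-almost every initial condition, $P(t)$ then has no limit as $t\to\infty$.*

*(iii) With $\alpha$ and $\nu$ as in (ii), and for every $n\ge2$, there are a ball in $\mathbb R^n$ and smooth $U_a$, $\varsigma_a$ for which (6) has a linearly unstable smooth positive stationary solution.*

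### 3.1 Linearization

The derivative of $(\Phi_a(x))_a$ with respect to $(P_b(x))_b$ is the matrix

$$H_{ab}(x)=\frac{\delta_{ab}}{P_a(x)}-\frac{\alpha_{ab}}{M_a(x)} .$$

Near a stationary solution, a perturbation $\xi$ with $\sum_x\xi_a(x)=0$ obeys

$$\dot\xi_a=-\Lambda_a(H\xi)_a,\qquad (\Lambda_af)(x)=\sum_y\kappa_a(x,y)\,[f(x)-f(y)].\tag{7}$$

Here the *conductances* are $\kappa_a(x,y)=Z_ak_a(x,y)P_a(x)P_a(y)$. For (6) the same equation holds with $\Lambda_a=-\nabla\cdot\kappa_a\nabla$ and $\kappa_a=\frac12\varsigma_a^2M_aP_a$.

Two facts will be used repeatedly:

- Any positive distributions $P_a$ are stationary for the utilities defined by $E_a=P_a/M_a$. Any positive symmetric conductances are then obtained by choosing $D_a$ or $\varsigma_a$.
- The classes can be ordered so that each imitates only itself and earlier classes. In this order (7) is block triangular.

### 3.2 Sufficiency of the criterion

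On a class $\mathcal C$ write $\alpha_{ab}=\lambda_a\omega_b$ with positive factors. Put $\rho=\sum_{b\in\mathcal C}\omega_bP_b$, so that $\lambda_a\rho<M_a$. Let $\xi\ne0$ be a real vector supported on $\mathcal C$, and let $q=\sum_{a\in\mathcal C}\omega_a\xi_a^2/P_a$. The Cauchy-Schwarz inequality gives $(\sum_a\omega_a|\xi_a|)^2\le q\rho$. Hence, at every positive $P$,

$$\sum_{a\in\mathcal C}\omega_a\xi_a(H\xi)_a
=q-\Big(\sum_a\frac{\lambda_a\omega_a\xi_a}{M_a}\Big)\Big(\sum_b\omega_b\xi_b\Big)
\ge q\Big(1-\max_{a\in\mathcal C}\frac{\lambda_a\rho}{M_a}\Big)>0.\tag{8}$$

For finite $\Omega$, Brouwer's theorem applied to (5) gives a stationary solution. Positive stationary solutions of (6) also have constant $\Phi_a$, as one sees by multiplying (6) by $\Phi_a$ and integrating.

Suppose that $P$ and $P'$ are different stationary solutions, and let $\mathcal C$ be the first class on which they differ. Consider

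$$\sum_x\sum_{a\in\mathcal C}\omega_a(P_a-P_a')(\Phi_a-\Phi_a'),$$

with an integral over $x$ in the case of (6). This quantity vanishes because the $\Phi_a$ and $\Phi_a'$ are constant. It is positive by (8), integrated along the segment from $P'$ to $P$. This contradiction proves uniqueness.

Now let $\xi$ be an eigenvector of (7) with eigenvalue $\lambda$, and let $\mathcal C$ be the first class on which it is nonzero. The operator $\Lambda_a$ is positive definite on functions of zero mean, and

$$\lambda\sum_{a\in\mathcal C}\omega_a\langle\xi_a,\Lambda_a^{-1}\xi_a\rangle=-\sum_{a\in\mathcal C}\omega_a\langle\xi_a,(H\xi)_a\rangle .$$

By (8), the right side has negative real part. This proves (i).

### 3.3 A consequence of higher rank

Let $\mathcal C$ be a class whose block has rank at least two. In sections 3.3 and 3.4 all subpopulation indices lie in $\mathcal C$. For a positive vector $p$, the matrix

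$$S_{ab}(p)=\frac{\alpha_{ab}p_b}{(\alpha p)_a}$$

is stochastic and irreducible. Let $\pi(p)$ be its stationary distribution.

**Lemma 1.** *There are two members of $\mathcal C$, labeled 1 and 2, and positive vectors $p(1),\dots,p(4)$ such that*

$$p_1(1)>p_1(2),\qquad p_2(2)>p_2(3),\qquad p_1(3)>p_1(4),\qquad p_2(4)>p_2(1),\tag{9}$$

*and such that the ratios $\sigma_i=\pi_1(p(i))/\pi_2(p(i))$ satisfy $\sigma_1\sigma_3<\sigma_2\sigma_4$.*

*Proof.* Write $\tau_i=p_1(i)/p_2(i)$. We claim that, for some pair of members and some four vectors, $\tau_1\tau_3=\tau_2\tau_4$ but $\sigma_1\sigma_3\ne\sigma_2\sigma_4$.

Suppose not. Taking $p(3)=p(4)$ shows that $\sigma$ depends only on $\tau$. Taking $p(2)=p(4)$ shows that $\ln\sigma$ is a midpoint-affine function of $\ln\tau$, hence affine by continuity. Thus $\pi_a/\pi_b$ is a constant times a power of $p_a/p_b$, for every pair. Multiplying these ratios around a triangle shows that the exponents agree. So $\pi_a(p)\propto v_ap_a^\gamma$ with constants $v_a>0$, and $\pi S=\pi$ becomes

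$$\sum_a\frac{v_ap_a^\gamma\,\alpha_{ab}}{(\alpha p)_a}=v_bp_b^{\gamma-1}\qquad\text{for all }b\text{ and }p.\tag{10}$$

Move the term $a=b$ to the right side, and let $p_b\to0$ with the other entries fixed. Every $(\alpha p)_a$ has a positive limit, because the diagonal is positive and the block is irreducible. The left side therefore has a finite positive limit. The right side is $v_bp_b^{\gamma-1}(1+o(1))$. Hence $\gamma=1$.

Differentiating (10) with respect to $p_c$ now gives

$$\frac{v_c\alpha_{cb}}{(\alpha p)_c}=\sum_a\frac{v_ap_a\alpha_{ab}\alpha_{ac}}{(\alpha p)_a^2}.$$

The right side is symmetric in $b$ and $c$. Consequently $v_c\alpha_{cb}(\alpha p)_b=v_b\alpha_{bc}(\alpha p)_c$ for all $p$. Rows $b$ and $c$ are thus proportional whenever $\alpha_{cb}>0$. By irreducibility the block has rank one, a contradiction. The claim follows.

After interchanging odd and even labels if necessary, we have $\sigma_1\sigma_3<\sigma_2\sigma_4$. Increasing $p_1(1)$ slightly preserves this and gives $\tau_1\tau_3>\tau_2\tau_4$. The four quotients of left and right sides in (9) have the product $\tau_1\tau_3/(\tau_2\tau_4)>1$. Rescaling $p(2),p(3),p(4)$ makes these quotients equal and leaves the $\sigma_i$ unchanged. ∎

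For example, let $\alpha_{11}=\alpha_{22}=1$ and $\alpha_{12}=\alpha_{21}=\frac12$. Then $\sigma=\tau(2\tau+1)/(\tau+2)$. The values $\tau_i=1,2,4,2$ give $\sigma_1\sigma_3=6<\frac{25}{4}=\sigma_2\sigma_4$.

### 3.4 A self-amplifying cycle of behaviors

We build a growing perturbation on four behaviors $i=1,\dots,4$ and an extra node $0$. Let

$$H^0(i)=\big(I-S(p(i))\big)\operatorname{diag}(p(i))^{-1}.$$

This matrix annihilates $p(i)$. Its range consists of the vectors orthogonal to $\pi(p(i))$.

Let $\theta>1$ be given by $\theta^4=\sigma_2\sigma_4/(\sigma_1\sigma_3)$, and put

$$u_1=1,\qquad u_2=\frac1\theta,\qquad u_3=\frac{\sigma_2u_2}{\theta\sigma_3},\qquad u_4=\frac{u_3}\theta .$$

Then $\sigma_4u_4=\theta\sigma_1u_1$. With unit vectors $e_1,e_2$, the vectors $\varphi(i)=u_i(e_1-\sigma_ie_2)$ lie in the range of $H^0(i)$. They satisfy

$$\begin{aligned}
&\varphi_1(1)>\varphi_1(2)>0,&&\varphi_1(3)>\varphi_1(4)>0,\\
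&0>\varphi_2(3)>\varphi_2(2),&&0>\varphi_2(1)>\varphi_2(4).
\end{aligned}\tag{11}$$

For $a\neq1,2$, give $\varphi_a(i)$ a small value, positive for odd $i$ and negative for even $i$. Adjust $\varphi_1(i)$ so that $\varphi(i)$ stays in the range. The strict inequalities (11) survive. Finally set $\varphi(0)=0$.

Choose $\psi(i)$ with $H^0(i)\psi(i)=\varphi(i)$, and define

$$\xi(i)=(-1)^ip(i)+\eta\,\psi(i).$$

Then $H^0\xi=\eta\varphi$. For small $\eta>0$, each $\xi_a(i)$ has the sign $(-1)^i$, and the absolute values $|\xi_a(i)|$ satisfy (9). The following flows are therefore positive:

- Subpopulation 1 sends $\xi_1(2)$ from node 1 to node 2, and the remainder of $|\xi_1(1)|$ from node 1 to node 0. It does the same with nodes 3 and 4 in place of 1 and 2.
- Subpopulation 2 sends $|\xi_2(3)|$ from node 3 to node 2, and the remainder of $\xi_2(2)$ from node 0 to node 2. It does the same with nodes 1 and 4 in place of 3 and 2.
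- Every other subpopulation sends $|\xi_a(i)|$ from $i$ to 0 for odd $i$, and from 0 to $i$ for even $i$.

The net inflow at node $i$ is $\xi_a(i)$. By (11) and the choice of signs, every flow runs from a higher to a lower value of $\varphi_a$. On each edge used, define $\kappa_a^0$ as the flow divided by the drop of $\eta\varphi_a$. Set $\kappa_a^0=0$ on all other edges. Let $\Lambda^0$ be the corresponding operator (7), with the value at node 0 held at zero. Then

$$-\Lambda^0H^0\xi=\xi .\tag{12}$$

The two subpopulations move along different edges of the cycle. That species on different networks can destabilize one another is known for reaction-diffusion systems (Kouvaris, Hata and Díaz-Guilera, 2015). Here there are no reactions, and the rank of $\alpha$ decides whether the construction is possible.

### 3.5 Necessity of the criterion

**The stationary solution.** Let $\Omega=\{1,2,3,4\}\cup\Omega_0$, where $\Omega_0$ has $m=\lceil\varepsilon^{-2}\rceil$ elements. With a large constant $T$, put

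$$P_a(i)=\varepsilon Tp_a(i)\quad(a\in\mathcal C),\qquad P_a(i)=\varepsilon\quad(a\notin\mathcal C).$$

Spread the remaining mass of each $P_a$ uniformly over $\Omega_0$. Make $P$ stationary by taking $E_a=P_a/M_a$.

**Instability.** For $a\in\mathcal C$, take the conductances $\varepsilon T\kappa_a^0(i,j)$ among the four behaviors, and $\varepsilon T\kappa_a^0(i,0)/m$ between $i$ and each $z\in\Omega_0$. For the moment let all other conductances vanish.

Perturbations that are constant on $\Omega_0$ form an invariant subspace of (7). On this subspace $\xi(z)=-\sum_i\xi(i)/m$. On the block $\mathcal C$ we have

$$\varepsilon TH(i)=H^0(i)+O(1/T),$$

uniformly in $\varepsilon$. Also $H(z)=O(m)$, since $M_a(z)\ge\alpha_{aa}P_a(z)\ge\alpha_{aa}/(2m)$. The block $\mathcal C$ of (7) therefore acts on $(\xi(i))_{i=1}^4$ as

$$-\Lambda^0H^0+O(1/T)+O(\varepsilon T).$$

Fix $T$ large and then take $\varepsilon$ small. By (12), this matrix has an eigenvalue with positive real part. By block triangularity, so does (7). The eigenvalue persists when the vanishing conductances are made slightly positive, and these conductances define finite distances $D_a$.

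**Uniqueness.** Constants $C$ below do not depend on $\varepsilon$. Let $P'$ be any stationary solution. By (5), $P_a'=\chi_aE_aM_a'$ with positive numbers $\chi_a$. The solution $P$ corresponds to $\chi=\mathbf 1$.

With $X(x)=\operatorname{diag}(\chi_aE_a(x))$, we have $P'=X\nu+X\alpha P'$. Since $X\alpha P'<P'$ componentwise, $X\alpha$ has spectral radius less than one. Hence

$$P'(x)=\sum_{j\ge0}\big(X(x)\alpha\big)^jX(x)\nu .\tag{13}$$

In particular, $P'$ is constant on $\Omega_0$, so $P_a'(z)\le1/m$ there.

The numbers $E_a(i)$ do not depend on $\varepsilon$, and the spectral radius is monotone in $\chi$. Thus (13) gives $P'(i)=\varepsilon G_i(\chi)$, where $G_i$ is Lipschitz on a box $[0,1+\zeta]^A$. Neither $G_i$ nor $\zeta>0$ depends on $\varepsilon$.

For $z\in\Omega_0$ we have

$$\chi_a=\frac{P_a'(z)}{P_a(z)}\cdot\frac{M_a(z)}{M_a'(z)},\qquad M_a'(z)\ge\varepsilon\bar\nu_a .\tag{14}$$

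This gives $\chi_a\le(1+C\varepsilon)(1+C/(m\varepsilon))\le1+\zeta$ for small $\varepsilon$. So $\chi$ lies in the box, and

$$|P'(i)-P(i)|\le C\varepsilon|\chi-\mathbf 1| .$$

Normalization then gives $|P'(z)-P(z)|\le C\varepsilon|\chi-\mathbf 1|/m$. Inserting this in (14) yields $|\chi-\mathbf 1|\le C\varepsilon|\chi-\mathbf 1|$. For small $\varepsilon$ it follows that $\chi=\mathbf 1$ and $P'=P$.

**Non-convergence.** A convergent solution must converge to $P$. The time-one map is a local diffeomorphism, and its derivative at $P$ has an eigenvalue outside the unit circle. By the center-stable manifold theorem (Shub, 1987), all orbits that remain near $P$ lie on a $C^1$ submanifold of positive codimension. The initial conditions that converge to $P$ lie in countably many preimages of this submanifold, so they form a null set. This proves (ii).

### 3.6 Instability of the Boltzmann-Fokker-Planck equations

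We transfer the example to $\mathbb R^n$. Write

$$W=H^{-1}=\operatorname{diag}(P)\Big(I-\big(\alpha_{ab}P_b/M_a\big)_{a,b}\Big)^{-1}.$$

The matrix $(\alpha_{ab}P_b/M_a)$ has row sums $1-\nu_a/M_a<1$. So $W$ is a continuous function of $P\ge0$, and it vanishes at $P=0$. In the variable $\phi=H\xi$, the eigenvalue problem is $(\lambda W+\Lambda)\phi=0$.

Take the example of section 3.5 before its vanishing conductances were raised. Merge $\Omega_0$ into one node, with $W(0)=mH(z)^{-1}$. For this five-node problem, $\det(\lambda W+\Lambda)$ has a zero with positive real part. Only the four edges of the cycle and the four edges to node 0 carry conductance.

This graph is planar. Represent nodes $1,\dots,4$ by separated unit cubes arranged in a square, and node 0 by a surrounding frame of volume $m$. Call these five sets *islands*. Represent the eight edges by straight channels with disjoint closures, each joining parallel faces of two islands. Place everything inside a ball.

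Define $\hat\kappa_a=\infty$ inside the islands and $\hat\kappa_a=\vartheta>0$ elsewhere. In each channel, add the constant equal to the edge conductance times the length, divided by the cross section. Minimizing $\int\hat\kappa_a|\nabla f|^2$ for prescribed island values of $f$ defines a $5\times5$ matrix $\Lambda_a^\vartheta$.

As $\vartheta\to0$, this matrix tends to $\Lambda_a$. The channels alone give the lower bound for its quadratic form. A Lipschitz function that is linear along each channel gives the upper bound. We may therefore fix $\vartheta$ so that $\det(\lambda W+\Lambda^\vartheta)$ has a zero $\lambda_0$ with positive real part. The zeros are isolated, since $W$ is invertible.

Now choose two smooth approximations:

- Conductances $\kappa_a^{(j)}\ge\vartheta$ that increase to $\hat\kappa_a$ almost everywhere.
- Positive probability densities $P_a^{(j)}$ that converge boundedly and almost everywhere to the values of section 3.5 on the islands, and to zero elsewhere.

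By section 3.1, these are the conductances and a stationary solution of an equation (6). Let $W_j$ be the corresponding multiplication operators on $L^2$. They and their adjoints converge strongly to those of a limit $W_\infty$ supported on the islands.

The operators $B_j=(I+\Lambda^{(j)})^{-1}$ are compact, nonnegative and decreasing. For an increasing sequence of closed nonnegative forms, these resolvents converge strongly to the resolvent $B_\infty$ of the limit form, extended by zero on the orthogonal complement of its domain (Simon, 1978). A decreasing, strongly convergent sequence of nonnegative compact operators converges in norm. It follows that

$$\mathcal A_j(\lambda)=I+B_j(\lambda W_j-I)\longrightarrow\mathcal A_\infty(\lambda)$$

in norm, locally uniformly in $\lambda$.

The domain of the limit form consists of the $H^1$ functions that are constant on each island. Hence $\mathcal A_\infty(\lambda)$ fails to be invertible exactly at the zeros of $\det(\lambda W+\Lambda^\vartheta)$.

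Take a small closed disc about $\lambda_0$ that lies in the right half-plane and contains no other zero. On its boundary, $\mathcal A_j^{-1}$ is bounded uniformly for large $j$. Suppose that $\mathcal A_j$ were invertible throughout the disc for infinitely many $j$. The maximum principle would bound $\mathcal A_j(\lambda_0)^{-1}$ along this subsequence, and $\mathcal A_\infty(\lambda_0)$ would be invertible. This is false.

For large $j$, the Fredholm alternative therefore gives $\phi\ne0$ and $\lambda$ in the disc with $(\lambda W_j+\Lambda^{(j)})\phi=0$. Then $\xi=W_j\phi$ has zero mean and is an unstable eigenfunction. This proves (iii) and completes Theorem 1. ∎

### 3.7 Interpretation

- Equilibrium is reliable when groups that influence one another give the same relative weights to the members of their class. One-way influence between classes is unrestricted.
- For two groups, (R) means $\alpha_{12}\alpha_{21}\in\{0,\alpha_{11}\alpha_{22}\}$. If the groups imitate each other at all, any preference for one's own group violates it.
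- The matrix in (ii) may be symmetric, and the utilities are fixed. Persistent change thus needs neither avoidance nor one-sided sympathy nor a cyclic payoff structure.

## 4 Global convergence

Suppose now that the vectors $(\nu_a,\alpha_{a1},\dots,\alpha_{aA})$ are all proportional. After absorbing constants into $k_a$, every $M_a$ equals

$$M=\mu+\sum_b\omega_bP_b,\qquad\omega_b>0,\qquad\sum_b\omega_b=1,$$

where $\mu$ represents spontaneous changes.

We allow any compact metric space $\Omega$, with $E_a$ and $k_a$ continuous and positive. The $P_a$ are probability measures. The finite measure $\mu$ is either zero or has full support, and we assume that $M(0)$ has full support. Equation (1) reads

$$\dot P_a=g_aE_aM-r_aP_a,\tag{15}$$

where

$$g_a(x)=\int k_a(x,y)\,P_a(dy),\qquad r_a(x)=\int k_a(x,y)E_a(y)\,M(dy).$$

For a measure $M$ of mass $1+\mu(\Omega)$, let $f_M$ be the density of its absolutely continuous part with respect to $\mu$. Define

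$$Z_a=\int E_a\,dM,\qquad\Gamma_M=\sum_a\frac{\omega_aE_a}{Z_a},\qquad J(M)=\sum_a\omega_a\ln Z_a+\int\ln f_M\,d\mu .$$

For $\mu=0$, the functional $J$ is the mixture likelihood, and the following optimality condition is classical (Lindsay, 1983). We include the short proof for general $\mu$.

**Lemma 2.** *Suppose that*

$$(1-\Gamma_M)M=\mu,\qquad\Gamma_M\le1\ \text{ on }\Omega.\tag{16}$$

*Then $M$ maximizes $J$. Every maximizer has the same $Z_a$ and the same $f_M$, and its singular part is carried by $\{\Gamma_M=1\}$.*

*Proof.* We have $f_M=1/(1-\Gamma_M)$ almost everywhere with respect to $\mu$. Let $M'$ have the same mass as $M$, with singular part $M_s'$. The inequality $\ln s\le s-1$ gives

$$J(M')-J(M)\le\sum_a\omega_a\Big(\frac{Z_a'}{Z_a}-1\Big)+\int\Big(\frac{f_{M'}}{f_M}-1\Big)d\mu=-\int(1-\Gamma_M)\,dM_s'\le0 .$$

The cases of equality give the remaining statements. ∎

**Theorem 2.** *Assume one of the following: (a) $\mu\ne0$; (b) $\Omega$ is finite; (c) $\mu=0$ and a point mass maximizes $J$. Then, for all distances, every weak limit point of a solution of (15) has the form $P_a=E_aM/Z_a$ with $M$ a maximizer of $J$. If the maximizer is unique, the solution converges. This is always so when $\Omega$ is finite and $\mu\neq0$.*

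### 4.1 An H-theorem

We solve (15) for bounded densities with respect to $M(0)$. The vector field is polynomial and conserves mass. For given $g_a,r_a>0$ the equation is linear and preserves positivity. Both $g_a$ and $r_a$ stay between positive constants, so the solution is global.

Since $P_a\le M/\omega_a$, we have $|\dot M|\le CM$. Thus $M(t)$ is equivalent to $M(0)$. The density $u_a=dP_a/dM$ satisfies $\dot u_a\ge c-Cu_a$ with $c>0$. So for $t\ge1$ it lies between positive constants.

Define

$$F=\sum_a\omega_a\int\ln\frac{u_a}{E_a}\,dP_a+\int\ln\frac{d\mu}{dM}\,d\mu .$$

The last term lies in $[-1,0]$, because $1-1/s\le\ln s\le0$ for $0<s\le1$. Hence $F$ is bounded for $t\ge1$. When $F$ is differentiated, the terms coming from $M$ add up to $-\dot M(\Omega)=0$. Therefore

$$\dot F=\sum_a\omega_a\int\ln(u_a/E_a)\,d\dot P_a .$$

Put $\hat P_a=E_aM/Z_a$ and $h_a=dP_a/d\hat P_a$. Then (15) becomes

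$$\dot P_a(dx)=Z_a\hat P_a(dx)\int k_a(x,y)\,[h_a(y)-h_a(x)]\,\hat P_a(dy).$$

Using the symmetry of $k_a$ and the upper bound on $h_a$, we obtain

$$\begin{aligned}
\dot F&=-\frac12\sum_a\omega_aZ_a\iint k_a(x,y)\,[h_a(x)-h_a(y)]\ln\frac{h_a(x)}{h_a(y)}\,\hat P_a(dx)\hat P_a(dy)\\
&\le-c\sum_a\int(h_a-1)^2\,d\hat P_a\le-c\sum_a\|P_a-\hat P_a\|^2 ,
\end{aligned}\tag{17}$$

where the norm is total variation. The function $\|P_a-\hat P_a\|$ is Lipschitz in time and square integrable, so it tends to zero. Consequently, uniformly in $x$,

$$g_a/r_a-1/Z_a\to0,\qquad\dot r_a\to0 .\tag{18}$$

Every weak limit point thus satisfies $P_a=E_aM/Z_a$, and hence $(1-\Gamma_M)M=\mu$.

### 4.2 Identification of the limit

If $\mu$ has full support, the last identity forces the open set $\{\Gamma_M>1\}$ to be empty. Then (16) holds, and case (a) follows from Lemma 2.

Let $\mu=0$. We first show that

$$\liminf_{t\to\infty}\Gamma_{M(t)}(x)\le1\qquad\text{for every }x\in\Omega.\tag{19}$$

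Suppose otherwise. By equicontinuity there are an open set $O\neq\emptyset$ and $\delta>0$ with $\Gamma_{M(t)}\ge1+\delta$ on $O$ for all large $t$. The quantity

$$Y=\sum_a\omega_a\int_O r_a^{-1}\,dP_a$$

is positive, bounded, and comparable to $M(O)$. By (15) and (18), for large $t$,

$$\dot Y=\int_O(\Gamma_M-1)\,dM+o(1)\,M(O)\ge cY .$$

This contradicts boundedness and proves (19). In particular, if $Z(t)$ converges, then every limit point satisfies (16).

In case (b), each limit point satisfies (16) on its own support. By Lemma 2, its vector $Z$ is determined by that support. The limit set of $Z(t)$ is therefore finite. It is also connected, so $Z(t)$ converges.

In case (c), let $\delta_{x^*}$ be a maximizer. We have

$$F+J(M)=\sum_a\omega_a\int\ln h_a\,dP_a\to0 .$$

Since $F$ is monotone, $J(M(t))$ converges. The inequality of arithmetic and geometric means gives

$$\Gamma_{M(t)}(x^*)\ge\exp\big[J(\delta_{x^*})-J(M(t))\big].$$

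By (19), the limit of $J(M(t))$ is the maximum. Since $J$ is weakly continuous for $\mu=0$, all limit points are maximizers. This completes Theorem 2. ∎

For $\mu=0$, the function $F$ is the mutual information between group and behavior, minus twice the mean utility. It is the rate-distortion Lagrangian of Blahut (1972). For one group it reduces to the Bose-Einstein entropy used by Escobedo and Mischler (2001). Theorem 2 shows that pairwise imitation solves this optimization problem, however different the distances of the groups may be.

### 4.3 Hierarchies of classes

**Corollary.** *Let $\Omega$ be finite and all $\nu_a>0$. Suppose that within each class the vectors $(\nu_a,\alpha_{a1},\dots,\alpha_{aA})$ are proportional. Then every solution of (1) converges to the unique stationary solution.*

*Proof.* Proceed along the order of the classes, and suppose that all classes before $\mathcal C$ converge. On the limit set of the solution, $\mathcal C$ obeys (15) with a fixed positive $\mu$. The equilibrium of this equation attracts every solution by Theorem 2, and it is stable by section 3.2. It therefore attracts the compact state space uniformly and is the only compact invariant set. The limit set is invariant, so $\mathcal C$ converges. ∎

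This covers Helbing's trendsetter network, in which one group imitates the other but not conversely. For a strongly connected network with $\nu_a=\nu\sum_b\alpha_{ab}$, we obtain a complete alternative: *all solutions converge for every finite $\Omega$, every $\nu>0$ and all utilities and distances if and only if $\alpha$ has rank one.*

## 5 Compromise and polarization

### 5.1 The threshold for a compromise

Let $\mu=0$ in (15), and take Helbing's utilities

$$U_a(x)=-\frac{\|x-x_a\|^2}{2l_a^2}.$$

Here $x_a$ is the preferred position and $l_a$ measures indifference. Let $\Omega\subset\mathbb R^n$ be compact and convex, and let it contain all $x_a$. Define

$$x^*=\frac{\sum_a\omega_al_a^{-2}x_a}{\sum_a\omega_al_a^{-2}},\qquad G(y)=\sum_a\omega_a\exp\frac{2y\cdot(x_a-x^*)-\|y\|^2}{l_a^2}.$$

**Theorem 3.** *Let $M(0)$ have full support. If $G(y)<1$ for all $y\ne0$, then every $P_a(t)$ converges weakly to $\delta_{x^*}$. If $G(y)>1$ for some $y$, then the $P_a(t)$ do not converge to a common point mass.*

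*Proof.* Note that $G(y)=\Gamma_{\delta_{x^*}}(x^*+y)$. In the first case, Lemma 2 shows that $\delta_{x^*}$ is the only maximizer, and Theorem 2(c) applies.

Suppose that all $P_a(t)$ converge to $\delta_z$. By (19), $\Gamma_{\delta_z}\le1$ on $\Omega$. Projection onto $\Omega$ does not increase the distance to any $x_a$, so the inequality holds on all of $\mathbb R^n$. Since $\Gamma_{\delta_z}(z)=1$, the gradient of $\Gamma_{\delta_z}$ vanishes at $z$. This means $z=x^*$, and hence $G\le1$. ∎

The theorem has the following consequences.

- **There is a single threshold.** Multiply all preferred positions by $s>0$, and call the resulting function $G_s$. For $y\ne0$, the value $G_s(y/s)$ increases strictly with $s$. So there is a critical scale, with a compromise below it and none above it. The threshold does not depend on the distances $D_a$. As a static transition, it is the first splitting of the rate-distortion optimum (cf. Rose, 1994).

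- **Equal indifferences.** If all $l_a=l$, the condition $G\le1$ reads
$$\sum_a\omega_ae^{v\cdot(x_a-x^*)}\le e^{l^2\|v\|^2/4}\qquad\text{for all }v\in\mathbb R^n .$$
That is, the preferred positions are sub-Gaussian with variance proxy $l^2/2$. For two points at distance $d$, the smallest proxy is $d^2(\omega_1-\omega_2)/(2\ln(\omega_1/\omega_2))$ (Kearns and Saul, 1998; Buldygin and Moskvichova, 2013). The critical distance is therefore
$$d_c=l\sqrt{\frac{\ln(\omega_1/\omega_2)}{\omega_1-\omega_2}},$$
which equals $\sqrt2\,l$ for equal weights.

- **One tolerant group suffices.** Let $\omega_1=\omega_2=\frac12$ and $l_1\le l_2$. With $b=d/(l_1^2+l_2^2)$, we have
$$G(y)\le\cosh(2b\|y\|)\,e^{-\|y\|^2/l_2^2}\le e^{(2b^2-l_2^{-2})\|y\|^2},\qquad G(x_2-x^*)\ge\tfrac12e^{b^2l_2^2}.$$
It follows that
$$\frac1{\sqrt2}\le\frac{d_c\,l_2}{l_1^2+l_2^2}\le\sqrt{\ln2}.$$
So $l_2>\sqrt2\,d$ produces a compromise however rigid the first group is. The point $x^*$ lies nearer to the more rigid group. Both effects appear in Helbing's simulations of mutual imitation.

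### 5.2 Polarization by mutual avoidance

Let $A=2$, $\nu=0$ and $\alpha=0$, with $\beta_{11}=\beta_{22}=0$ and $\beta_{12},\beta_{21}>0$. Let $\Omega$ be finite or the closure of a bounded domain, with $U_a$ and $D_a$ continuous. We assume bounded initial densities. For finite $\Omega$, integrals mean sums.

**Theorem 4.** *If $U_1-U_2$ is not constant, every solution converges in $L^1$ to limits that satisfy $P_1^\infty P_2^\infty=0$ almost everywhere.*

*Proof.* For $b\ne a$, define

$$\mathcal L_af(x)=\beta_{ab}\int k_a(x,y)E_a(y)\,[f(y)-f(x)]\,dy .$$

Equation (1) gives

$$\frac d{dt}\int fP_a\,dx=\int(\mathcal L_af)\,P_1P_2\,dx .$$

On continuous functions, $\mathcal L_a$ is a compact operator minus an invertible multiplication operator. By the maximum principle, its kernel consists of the constants. Its range therefore has codimension one. By the symmetry of $k_a$, the range is $\{\psi:\int\psi E_a\,dx=0\}$.

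Since $E_1$ and $E_2$ are not proportional, the two ranges together span the whole space. Choose $f_1,f_2$ with $\mathcal L_1f_1+\mathcal L_2f_2=-1$. Then

$$\frac d{dt}\int(f_1P_1+f_2P_2)\,dx=-\int P_1P_2\,dx .$$

The integral on the left is bounded, so $\int P_1P_2\,dx$ is integrable in time.

Both $\|\dot P_a\|_{L^1}$ and the positive part of $\dot P_a(x)$ are at most $C\int P_1P_2\,dx$. Thus the densities stay uniformly bounded, exist for all time, and converge in $L^1$. The integral of their product converges, and by integrability its limit is zero. ∎

Both the difference in taste and the reciprocity are needed:

- If $U_1-U_2$ is constant, then $P_1=P_2\propto e^{U_1}$ is a fully mixed stationary solution.
- If $\beta_{21}=0$, then $P_2$ is constant in time. When it is continuous and positive, $P_1$ obeys a linear reversible master equation and tends to a multiple of $E_1/P_2$. The two groups then continue to overlap everywhere.

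## 6 Summary and outlook

The social field of imitative processes can be defined exactly, without a restriction on range or dimension. Whether its equilibrium is stable for all preferences and distances is decided by the rank condition (R). The condition is necessary and sufficient for the Boltzmann-like equations, and at the linear level for the Boltzmann-Fokker-Planck equations in two or more dimensions. When the groups weight their sources alike, an H-theorem identifies the limit and gives the exact compromise threshold. Mutual avoidance turns any difference in taste into complete segregation.

Several questions remain open:

- In one dimension, the setting in which Helbing stated his expectation, we have proved only that (R) is sufficient for linear stability of (6). We do not know whether it is necessary there.
- Under (R) alone we obtain uniqueness and local stability. Global convergence also uses proportionality of the spontaneous rates and of the influences from earlier classes.
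- For a continuum of behaviors without spontaneous changes, we have identified the limit only in the compromise regime.
- The unstable examples use many behaviors and distances that differ between the groups. We have not determined the smallest example or the nature of its attractor.
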